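\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bC}{\mathbf{C}}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The multifunction Hausdorff--Young inequality]{The multifunction Hausdorff--Young inequality for all exponents and all Gaussian weights}
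\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the inequality that bounds a weighted $L^\alpha$ norm of $\prod_j|G_jf_j|^{p_j}$ by a weighted integral of $\prod_j|f_j|^{p_j}$. The operators $G_j$ have complex Gaussian kernels, and the two weights are arbitrary Gaussians coupling the variables. For $\alpha\ge1$ the constant is computed by Gaussian functions. For Fourier transforms this is true for every $\alpha>0$. For general kernels it is false for every $\alpha<1$, already for one function of one variable. We also find the exact range of multifunction complex hypercontractivity in several cases with $\alpha<1$. In particular, for $q<p$ we determine all $z$ for which the Mehler transform $T_z$ is a contraction from $L^p$ to $L^q$ in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

Beckner \cite{Be} proved that Gaussians are extremal in the Hausdorff--Young inequality. He derived this from \emph{complex hypercontractivity}, the estimate $\|T_zf\|_q\le\|f\|_p$ for the Mehler transform in Gauss space. For $1<p\le q<\infty$ the admissible $z$ are known from the work of Weissler \cite{We}, Epperson \cite{Ep}, Lieb \cite{Li} and Janson \cite{Ja}. The corresponding problem on the Hamming cube was completed by Ivanisvili--Nazarov \cite{IN} and Huang--Ivanisvili \cite{HI}. Lieb showed much more: for $1<p\le q<\infty$, the $L^p\to L^q$ norm of any complex Gaussian kernel can be computed on Gaussian functions. He also treated some special kernels with $q<p$.

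Ivanisvili and Kalantzopoulos \cite{IK}, continuing \cite{IK0}, extended complex hypercontractivity to products of functions of correlated Gaussian vectors (Theorem~\ref{thA} below). Their tool is the Beckner--Janson flow \cite{Ja,IV}. In their inequality, unlike in those of Brascamp--Lieb type, the larger side is a coupled integral and not a product of norms. The result has two restrictions. First, the kernels and weights are special: the same covariance appears on both sides, and the operators are Mehler transforms with scalar parameters. Second, the ratio $\alpha$ of the exponents on the two sides is at least $1$. This is what the convexity hypothesis of their $FB$ theorem requires of $F(t)=t^\alpha$.

\medskip\noindent
\textbf{Arbitrary weights and exponents.}
We remove the first restriction and obtain a multifunction version of Lieb's theorem (Theorem~\ref{th1}). For the Hausdorff--Young inequality we remove both (Theorem~\ref{th2}). For general kernels the second cannot be removed (Theorem~\ref{th3}). For Mehler transforms and $\alpha<1$ a new necessary condition appears, and in four natural cases it gives the exact answer (Theorem~\ref{th4}). The main new ingredient for $\alpha<1$ is a nested flow, in which each function is averaged separately, with its own exponent, before the functions are coupled.

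\section{Main results}

\noindent\textbf{Notations.}
Throughout, $p_1,\dots,p_n>0$, $K=k_1+\dots+k_n$ and $P=\diag(p_j\Id_{k_j})$. We write $\langle u,v\rangle=\sum u_iv_i$, without conjugation, and $A[u]=\langle Au,u\rangle$. For a random variable $X$ we put $\|X\|_\alpha=(\E|X|^\alpha)^{1/\alpha}$ and $\|X\|_0=\exp\E\log|X|$. The Mehler transform $T_z$ multiplies the Hermite polynomials of degree $k$ by $z^k$. In this section $\xi=(\xi_1,\dots,\xi_n)$ is a Gaussian vector with standard normal blocks $\xi_j\in\R^{k_j}$. Its covariance $\Sigma>0$ has extreme eigenvalues $\lambda_{\min}$ and $\lambda_{\max}$.

\begin{atheorem}[Ivanisvili--Kalantzopoulos \cite{IK}]\label{thA}
Let $\alpha\ge1$ and $z_j\in\C$. Then
\begin{equation}\label{global}
\Big\|\prod_{j}|T_{z_j}f_j(\xi_j)|^{p_j}\Big\|_\alpha\le\E\prod_j|f_j(\xi_j)|^{p_j}
\end{equation}
for all complex polynomials $f_j$ if and only if, with $Z=\diag(z_j\Id_{k_j})$,
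\begin{equation}\label{local}
\alpha\,\Sigma[\Re Zw]+\sum_j\frac{\Re\big((1-z_j^2)\langle w_j,w_j\rangle\big)}{p_j}\le\Sigma[\Re w]\qquad\text{for all }w\in\C^K .
\end{equation}
\end{atheorem}

\subsection{Case of arbitrary Gaussian kernels}
Let $\cL f(\theta)=\int f(y)e^{\langle\theta,y\rangle}dy$ be the Fourier--Laplace transform. Fix real symmetric matrices $W$ and $R$ of sizes $K$ and $\ell$, and complex $k_j\times\ell$ matrices $N_j$. Put
\[
\cO(f)=\Big(\int_{\R^\ell}\Big(e^{-R[x]/2}\prod_j|\cL f_j(N_jx)|^{p_j}\Big)^\alpha dx\Big)^{1/\alpha},
\qquad
\cI(f)=\int_{\R^K}e^{W[y]/2}\prod_j|f_j(y_j)|^{p_j}dy .
\]
This covers all kernels that are exponentials of complex quadratic forms in $(x,y_j)$. Indeed, the terms in $y_j$ alone can be absorbed in $f_j$ and $W$, and the terms in $x$ alone in $R$.

Let $\bC\in(0,\infty]$ be the best constant in $\cO(f)\le\bC\,\cI(f)$, over all $f_j$ such that $e^{t|y|}f_j\in L^1$ for every $t$. Let $\bC_G\le\bC$ be the best constant over the \emph{Gaussians}
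\[
f_j(y)=\exp\big(-\tfrac12A_j[y]+\langle b_j,y\rangle\big),\qquad A_j=A_j^T\in\C^{k_j\times k_j},\quad\Re A_j>0,\quad b_j\in\C^{k_j}.
\]

\begin{theorem}[$n$-function Gaussian kernel theorem]\label{th1}
If $\alpha\ge1$, then $\bC=\bC_G$ for all $p_j$, $W$, $R$ and $N_j$.
\end{theorem}

For $n=1$ this is Lieb's formula for the norm \cite{Li}. For $N_j=0$ it is a case of the inverse Brascamp--Lieb inequality of Chen--Dafnis--Paouris \cite{CDP} and Barthe--Wolff \cite{BW}. The recent extensions of that inequality \cite{NT,MNT} concern nonnegative functions and positive kernels. For $z_j\neq\pm1$, Mehler's formula puts \eqref{global} in the above form, and Theorem~\ref{thA} is then the statement that constants are extremal for those particular data.

\subsection{Case of the Fourier transform}
Put $\widehat f(x)=\cL f(-ix)$. Let $N_j=-iB_j$ with $B_j$ real, so that $\cL f_j(N_jx)=\widehat{f_j}(B_jx)$. Here no restriction on $\alpha$ is needed.

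\begin{theorem}[$n$-function Hausdorff--Young inequality for all exponents]\label{th2}
Let $\alpha>0$ and $N_j=-iB_j$ with $B_j$ real. Then $\cO(f)\le\bC_G\,\cI(f)$ for all $f_j\in L^1$, and so $\bC=\bC_G$. If $W\ge0$ and $R\ge0$, then
\begin{equation}\label{formula}
\bC=\kappa\,\sup\ \prod_j\Big(\frac{\det V_j}{\det U_j}\Big)^{p_j/4}
\frac{\det\big(\diag(p_jU_j)-W\big)^{1/2}}{\det\big(R+\sum_jp_jB_j^TV_jB_j\big)^{1/(2\alpha)}},
\qquad
\kappa=(2\pi)^{\sum\frac{(p_j-1)k_j}2}\Big(\frac{2\pi}\alpha\Big)^{\frac{\ell}{2\alpha}},
\end{equation}
where the supremum is over real symmetric matrices with $0<V_j\le U_j^{-1}$ and $\diag(p_jU_j)>W$. Otherwise $\bC=\infty$.
\end{theorem}

Beckner's inequality is the case $n=1$, $W=R=0$, $B_1=\Id$, $p_1=p$, $\alpha=1/(p-1)$. The $\rho$-correlated Hausdorff--Young inequality of \cite{IK} has $n=2$, with $W[y]$ and $R[x]$ multiples of $|y_1+y_2|^2$ and $|x_1-x_2|^2$. There the exponents satisfy $p\le q$ and $\frac1{p(1-\rho)}+\frac1{q(1+\rho)}=1$, and they determine both multiples. In Theorem~\ref{th2} all four quantities are free.

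\subsection{Sharpness of the range $\alpha\ge1$}
Let $\gamma$ be the standard Gaussian measure on $\R$.

\begin{theorem}[Gaussians are not extremal for $q<p$]\label{th3}
Suppose that $1\le p<2$ and $0<q<p$, or that $2<q<p<\infty$. There is $z$ with $|z|<1$ such that $T_z:L^p(\gamma)\to L^q(\gamma)$ is bounded and
\[
\|T_zf\|_q\le\|f\|_p\qquad\text{for all }f(x)=e^{-ax^2/2+bx}\in L^p(\gamma),\quad a,b\in\C,
\]
while $\|T_zf\|_q>\|f\|_p$ for some polynomial $f$.
\end{theorem}

Thus Theorems~\ref{thA} and~\ref{th1} both fail for every $\alpha\in(0,1)$, and Lieb's theorem does not extend to all kernels with $1<q<p$.

\subsection{Case of Mehler transforms with $\alpha<1$}
We say that \eqref{global} holds \emph{in all dimensions} if, for every $d$, it holds with $\Sigma\otimes\Id_d$ in place of $\Sigma$ and polynomials $f_j$ on $\R^{k_jd}$. Condition \eqref{local} does not depend on $d$, so for $\alpha\ge1$ this is no stronger than \eqref{global}. For $r>0$ let
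\[
\Omega_r=\{z\in\C:\ |r-2|\,|1-z^2|\le r(1-|z|^2)\}.
\]
This is the set of $z$ for which $T_z$ is a contraction on $L^r$. It lies in the closed unit disc, it equals $\{\pm1\}$ for $r<1$, and $\Omega_r=\Omega_{r'}$ for conjugate exponents.

\begin{theorem}[$n$-function complex hypercontractivity for $\alpha<1$]\label{th4}
Let $0\le\alpha<1$, and let $r_j$ be the point of $[\alpha p_j,p_j]$ nearest to $2$. If \eqref{global} holds in all dimensions, then
\begin{equation}\label{criterion}
\eqref{local}\text{ holds,}\qquad\text{and}\qquad z_j\in\Omega_{r_j}\ \text{ for all }j .
\end{equation}
The converse is true in each of the following cases:
\begin{enumerate}
\item[(a)] the $\xi_j$ are independent;
\item[(b)] all $z_j$ are purely imaginary;
\item[(c)] $\alpha=0$;
\item[(d)] all $z_j$ equal $z$, all $p_j$ equal $p$, and either $z$ is real or $\alpha p\lambda_{\max}\le2$.
\end{enumerate}
For every $\alpha\in(0,1)$ the converse fails for some data with $n=2$.
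\end{theorem}

For $n=1$ we obtain the following complement to the classical theorem.

\begin{corollary}\label{cor}
Let $0<q<p<\infty$, and let $r$ be the point of $[q,p]$ nearest to $2$. Then $\|T_zf\|_q\le\|f\|_p$ for all polynomials on $\R^d$ and all $d$ if and only if $z\in\Omega_r$. The same is true on the Hamming cubes $\{-1,1\}^d$.
\end{corollary}

\begin{remark}
In case \textup{(b)} with $\alpha>0$ the dimension plays no role: \eqref{global} is equivalent to \eqref{local} together with $|z_j|\le1$. For arbitrary $z_j$ and $\Sigma$ and $0<\alpha<1$ we do not know the exact range of \eqref{global}. There we only have the necessary conditions above and the sufficient condition of Proposition~\ref{flow}.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{secflow} contains the flow argument. Theorems~\ref{th1} and~\ref{th2} are proved in Section~\ref{sec12}, Theorem~\ref{th3} in Section~\ref{sec3}, and Theorem~\ref{th4} with its corollary in Section~\ref{sec4}.

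\section{\textbf{The nested flow}}\label{secflow}

In this section $\xi$ is any centered Gaussian vector in $\R^K$, with covariance $\Sigma$, and $\zeta$ is any centered Gaussian vector in $\C^K=\R^{2K}$. For a centered Gaussian vector $X$ put $\Gamma_X(w)=\E(\Re\langle w,X\rangle)^2$. Define
\[
C_j=\E\xi_j\xi_j^T-\E\zeta_j\zeta_j^T,\qquad S_j=\exp\big(\tfrac12C_j[\partial]\big),\qquad c_j(w_j)=\Re C_j[w_j],\qquad c(w)=\sum_j\frac{c_j(w_j)}{p_j}.
\]
If the $\xi_j$ are standard and $\zeta=Z\xi$, then $S_jf(\zeta_j)=T_{z_j}f(\xi_j)$, and \eqref{local} reads $\alpha\Gamma_\zeta+c\le\Gamma_\xi$.

\begin{proposition}\label{flow}
Let $\alpha\ge0$. The inequality
\begin{equation}\label{wick}
\Big\|\prod_j|S_jf_j(\zeta_j)|^{p_j}\Big\|_\alpha\le\E\prod_j|f_j(\xi_j)|^{p_j}
\end{equation}
holds for all polynomials $f_j$ under either of the following assumptions.
\begin{enumerate}
\item[(A)] $\alpha\ge1$ and $\alpha\Gamma_\zeta+c\le\Gamma_\xi$.
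\item[(B)] There are numbers $m_j\in(0,p_j]$ and real matrices $\Lambda_j\ge0$, $\Sigma_0\ge0$ with $\Sigma\ge\Sigma_0+\diag(\Lambda_j)$ such that
\begin{gather}
c_j\le m_j(\Gamma_{\xi_j}-\Gamma_{\zeta_j})\quad\text{for all }j,\label{B1}\\
\alpha\Gamma_\zeta(w)+c(w)\le\big(\alpha\Sigma_0+\diag(\Lambda_j)\big)[\Re w]\quad\text{for all }w,\label{B2}
\end{gather}
and one of the following holds:
\begin{enumerate}
\item[(i)] $\Sigma_0=0$, and $p_j\Lambda_j\le m_j\Sigma_{jj}$ for all $j$;
\item[(ii)] $\alpha\le1$, and $p_j\Lambda_j=m_j(\Sigma-\Sigma_0)_{jj}$ for all $j$.
\end{enumerate}
\end{enumerate}
\end{proposition}

Part (A) is the computation of \cite{Ja,IK}, with two different covariances. We arrange it so that it can be iterated. The resulting nested averages have the same form as those in Guerra's interpolation for spin glasses \cite{Gu}.

\begin{proof}
All functions $\Phi(s,v)$ on $[0,1]\times\C^K$ used below are real, smooth, bounded below and $O(\log(2+|v|))$, and their derivatives grow at most polynomially. This justifies differentiation under expectations. Define $\nabla\Phi\in\C^K$ by $d_v\Phi(h)=\Re\langle\nabla\Phi,h\rangle$, and put
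\[
\Delta_X\Phi=\E\,d_v^2\Phi(X,X),\qquad\cD_X=2\partial_s+\Delta_X-\Delta_\zeta .
\]
For a real quadratic form $\Psi$ on $\C^K$, write $\Phi\in\cS(X,\Psi)$ if $\cD_X\Phi+\Psi(\nabla\Phi)\ge0$. If each $\Phi_j\in\cS(X_j,\Psi_j)$ depends only on $(s,v_j)$, then $\sum p_j\Phi_j\in\cS(X,\sum\Psi_j/p_j)$ for any centered Gaussian $X$ with marginals $X_j$.

\medskip\noindent\textbf{Step 1: Averaging.}
Let $X=X'+X''$ with independent Gaussian summands, and let $\beta\ge0$. We claim that
\begin{equation}\label{rule1}
\begin{gathered}
\text{if }\ \Phi\in\cS(X,\Psi)\ \text{ and }\ \Psi\le\beta(\Gamma_X-\Gamma_\zeta),\ \text{ then}\\
\widetilde\Phi(s,v):=\log\big\|e^{\Phi(s,v+\sqrt sX')}\big\|_\beta\in\cS(X'',\Psi-\beta\Gamma_{X'}).
\end{gathered}
\end{equation}
Let $\beta>0$. The chain rule gives
\begin{equation}\label{chain}
\cD_Xe^{\beta\Phi}=\beta e^{\beta\Phi}\big(\cD_X\Phi+\beta(\Gamma_X-\Gamma_\zeta)(\nabla\Phi)\big)\ge\beta e^{\beta\Phi}\,\Theta(\nabla\Phi),
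\end{equation}
where $\Theta=\beta(\Gamma_X-\Gamma_\zeta)-\Psi$ is nonnegative, hence convex. The vector $\nabla\widetilde\Phi$ is the average of $\nabla\Phi$ with weight $e^{\beta(\Phi-\widetilde\Phi)}$. So the heat equation and Jensen's inequality give
\[
\cD_{X''}e^{\beta\widetilde\Phi}=\E\,(\cD_Xe^{\beta\Phi})(s,v+\sqrt sX')\ge\beta e^{\beta\widetilde\Phi}\,\Theta(\nabla\widetilde\Phi).
\]
Expand the left side by the identity in \eqref{chain}. This yields $\cD_{X''}\widetilde\Phi\ge(\beta\Gamma_{X'}-\Psi)(\nabla\widetilde\Phi)$, as claimed. If $\beta=0$, then $\widetilde\Phi$ is a plain average, and Jensen's inequality for $-\Psi\ge0$ gives the claim directly.

Next,
\begin{equation}\label{rule2}
\text{if }\ \Phi\in\cS(0,\Psi)\ \text{ and }\ \Psi\le-\alpha\Gamma_\zeta,\ \text{ then }\ \log\big\|e^{\Phi(0,\zeta)}\big\|_\alpha\le\Phi(1,0).
\end{equation}
Indeed, for $\alpha>0$ the derivative of $\E e^{\alpha\Phi(s,\sqrt{1-s}\,\zeta)}$ in $s$ is $\frac\alpha2\E\,e^{\alpha\Phi}(\cD_0\Phi-\alpha\Gamma_\zeta(\nabla\Phi))\ge0$. For $\alpha=0$, differentiate $\E\Phi(s,\sqrt{1-s}\,\zeta)$ instead.

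\medskip\noindent\textbf{Step 2: The initial functions.}
Apply the hypothesis in (A), or \eqref{B1}, to a vector $w_j$ and to $iw_j$, and add. Since $c_j(iw_j)=-c_j(w_j)$, in both cases we get
\begin{equation}\label{contr}
\E|\langle w_j,\zeta_j\rangle|^2\le\E|\langle w_j,\xi_j\rangle|^2 .
\end{equation}
Fix $\varepsilon>0$, and let
\[
g(s,v_j)=\exp\big(\tfrac{1-s}2C_j[\partial]\big)f_j(v_j),\qquad\phi_j=\tfrac12\log(|g|^2+\varepsilon),\qquad F_j=(|f_j|^2+\varepsilon)^{1/2}.
\]
Thus $\phi_j\ge\log|S_jf_j|$ at $s=0$, and $\phi_j=\log F_j$ at $s=1$. Since $g$ is holomorphic in $v_j$, we have $\nabla\phi_j=\bar g\,\partial g/(|g|^2+\varepsilon)$ and
\[
d_v^2\phi_j(h,h)=\Re\frac{\bar g\,(\partial^2g)[h]}{|g|^2+\varepsilon}-\Re\big(\langle\nabla\phi_j,h\rangle^2\big)+\frac{\varepsilon|\langle\partial g,h\rangle|^2}{(|g|^2+\varepsilon)^2}.
\]
In $\cD_{\xi_j}\phi_j$ the first term cancels with the time derivative, because $2\partial_sg=-C_j[\partial]g$. The second term contributes $-c_j(\nabla\phi_j)$. The third contributes a nonnegative amount, by \eqref{contr}. Hence $\phi_j\in\cS(\xi_j,c_j)$.

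It is enough to bound the left side of \eqref{wick} by $\E\prod F_j(\xi_j)^{p_j}$ and let $\varepsilon\to0$.

\medskip\noindent\textbf{Step 3: Assumption (A).}
We have $\sum p_j\phi_j\in\cS(\xi,c)$ and $c\le\Gamma_\xi-\alpha\Gamma_\zeta\le\Gamma_\xi-\Gamma_\zeta$. Apply \eqref{rule1} with $X'=\xi$ and $\beta=1$, and then apply \eqref{rule2}.

\medskip\noindent\textbf{Step 4: Assumption (B).}
Let $Q_D$ denote convolution with $N(0,D)$, and put $D_j=p_j\Lambda_j/m_j\le\Sigma_{jj}$. In case (i) let $\beta=0$ and $X\sim N(0,\diag(\Sigma_{jj}-D_j))$. In case (ii) let $\beta=\alpha$ and $X\sim N(0,\Sigma_0)$. In both cases $\beta\le\alpha$, the block $X_j$ has covariance $\Sigma_{jj}-D_j$, and $\beta\Gamma_X(w)=\alpha\Sigma_0[\Re w]$.

By \eqref{B1}, we may apply \eqref{rule1} to $\phi_j$ with exponent $m_j$ and $X'\sim N(0,D_j)$. The resulting functions satisfy
\[
\sum p_j\widetilde\phi_j\in\cS(X,\Psi),\qquad\Psi(w)=c(w)-\diag(\Lambda_j)[\Re w].
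\]
By \eqref{B2}, $\Psi\le\beta\Gamma_X-\alpha\Gamma_\zeta\le\beta(\Gamma_X-\Gamma_\zeta)$. So we may apply \eqref{rule1} again, with exponent $\beta$ and $X'=X$, and then \eqref{rule2}. We obtain
\begin{equation}\label{nested}
\Big\|\prod_j|S_jf_j(\zeta_j)|^{p_j}\Big\|_\alpha\le\Big\|\prod_j\big(Q_{D_j}F_j^{m_j}\big)^{p_j/m_j}(X_j)\Big\|_\beta .
\end{equation}

To bound the right side we use Borell's reverse hypercontractivity \cite{Bo}. It states that $\|T_\rho G\|_0\ge\|G\|_{1-\rho^2}$ for $G>0$ and $0\le\rho<1$. Equivalently,
\[
Q_{(1-t)D}\log Q_{tD}G\ge t^{-1}\log Q_DG^t,\qquad0<t\le1 .
\]
Let $Y$ be a centered Gaussian vector whose covariance $\Pi$ satisfies $\Pi\ge\diag(\Lambda_j)$ and $\Pi_{jj}\ge D_j$. Split off from $Y$ an independent summand of covariance $\diag(\Lambda_j)$. Jensen's inequality, followed by Borell's with $t=m_j/p_j$, gives for $u\in\R^K$
\begin{equation}\label{decouple}
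\begin{aligned}
\log\E\prod_jF_j(u_j+Y_j)^{p_j}&\ge\sum_j\big(Q_{\Pi_{jj}-\Lambda_j}\log Q_{\Lambda_j}F_j^{p_j}\big)(u_j)\\
&\ge\sum_j\frac{p_j}{m_j}\big(Q_{\Pi_{jj}-D_j}\log Q_{D_j}F_j^{m_j}\big)(u_j).
\end{aligned}
\end{equation}
In case (i), take $\Pi=\Sigma$ and $u=0$. In case (ii), take $\Pi=\Sigma-\Sigma_0$ and $u=X$; then $\Pi_{jj}=D_j$, which is the reverse H\"older inequality of \cite{CDP}, and we use $\|\cdot\|_\beta\le\|\cdot\|_1$. In both cases the right side of \eqref{nested} is at most $\E\prod F_j(\xi_j)^{p_j}$.
\end{proof}

\section{\textbf{Proof of Theorems \ref{th1} and \ref{th2}}}\label{sec12}

We follow the strategy that Bennett, Carbery, Christ and Tao \cite{BCCT} used for the Brascamp--Lieb inequality: find a maximizer among Gaussians, normalize around it, and run a flow. We may assume $\bC_G<\infty$, except in the last paragraph, where \eqref{formula} is proved. Steps 1--3 are valid for all $\alpha>0$.

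\medskip\noindent\textbf{Step 1: Gaussian inputs.}
For $A=(A_j)$ with $U_j=\Re A_j>0$, put $\varphi_j(y)=e^{-A_j[y]/2}$ and
\[
M=\diag(p_jU_j)-W,\qquad M'=R-\sum_jp_j\Re\big(N_j^TA_j^{-1}N_j\big).
\]
Let $\cA$ be the open set of those $A$ for which $M>0$, that is, $\cI(\varphi)<\infty$. We have $\cL\varphi_j(\theta)=(2\pi)^{k_j/2}(\det A_j)^{-1/2}e^{A_j^{-1}[\theta]/2}$. Since $\bC_G<\infty$, it follows that $M'>0$ on $\cA$, and
\begin{equation}\label{G}
G(A):=\frac{\cO(\varphi)}{\cI(\varphi)}=\kappa\,(\det M)^{1/2}(\det M')^{-1/(2\alpha)}\prod_j|\det A_j|^{-p_j/2}.
\end{equation}
Let $\xi\sim N(0,M^{-1})$, $\Sigma=M^{-1}$, $\eta\sim N(0,(\alpha M')^{-1})$ and $\zeta_j=A_j^{-1}N_j\eta$. If $h$ is an exponential or a polynomial, then $\cL(h\varphi_j)(\theta)=\cL\varphi_j(\theta)\,(e^{A_j^{-1}[\partial]/2}h)(A_j^{-1}\theta)$. So for $f_j=h_j\varphi_j$,
\begin{equation}\label{normal}
\cO(f)=\cO(\varphi)\Big\|\prod_j\big|(e^{A_j^{-1}[\partial]/2}h_j)(\zeta_j)\big|^{p_j}\Big\|_\alpha,\qquad\cI(f)=\cI(\varphi)\,\E\prod_j|h_j(\xi_j)|^{p_j}.
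\end{equation}
For $h_j=e^{\langle b_j,\cdot\rangle}$ this gives $\cO(f)/\cI(f)=G(A)e^{\psi_A(b)/2}$, where
\[
\psi_A(b)=\alpha\Gamma_\zeta(Pb)+\sum_jp_j\Re A_j^{-1}[b_j]-\Gamma_\xi(Pb)
\]
is a real quadratic form. Hence $\psi_A\le0$ for all $A\in\cA$, and $\bC_G=\sup_{\cA}G$.

We also have
\begin{equation}\label{nec}
R\ge0,\qquad p_j\ge1,\qquad W\ge0 .
\end{equation}
For the first inequality, take all $A_j=t\,\Id$ in $M'>0$ and let $t\to\infty$. For the second, let one $A_j=t\,\Id$ tend to infinity while the others stay fixed and large; then $G(A)\gtrsim t^{(1-p_j)k_j/2}$. For the third, take $f_j(y)=e^{-t|y-v_j|^2/2}$ with $t$ large. Then $\cI(f)=c_te^{W_t[v]/2}$, where $W_t\to W$ as $t\to\infty$. Integrating over $|x|\le1$ only, we get $\cO(f)\ge c_t'e^{-C|v|}$. Letting $v\to\infty$ shows that $W_t\ge0$.

\medskip\noindent\textbf{Step 2: Perturbation of the data.}
Replace $W$ and $R$ by $W+\delta\,\Id$ and $R+\delta\,\Id$, with $\delta>0$. This shrinks $\cA$ and does not increase $\bC_G$. On the new set $\cA$ we have $M'\ge\delta\,\Id$ and $p_jU_j\ge\delta\,\Id$. In particular, all singular values of $A_j$ are at least $\delta/p_j$.

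Next multiply all $p_j$, and the new $W$ and $R$, by $1+\varepsilon$. This leaves $\cA$ unchanged and multiplies $\psi_A$ by $1+\varepsilon$. It multiplies $G(A)$ by $(1+O(\varepsilon))\prod|\det A_j|^{-\varepsilon p_j/2}$. So the new Gaussian constant is at most $(1+O_\delta(\varepsilon))\bC_G$.

It suffices to prove $\cO\le\bC_G\,\cI$ for the perturbed data and bounded, compactly supported $f_j$. Indeed, we then let $\varepsilon\to0$ and $\delta\to0$, using Fatou's lemma for $\cO$ and dominated convergence for $\cI$. General $f_j$ follow by truncation: the transforms converge pointwise, and Fatou's lemma applies again. From now on we work with the perturbed data, for which all $p_j>1$.

\medskip\noindent\textbf{Step 3: A Gaussian maximizer.}
We have $W\ge0$ and $\det U_j\le|\det A_j|$, so $\det M\lesssim\prod|\det A_j|$. By \eqref{G},
\[
G(A)\lesssim\prod_j|\det A_j|^{-(p_j-1)/2}.
\]
The singular values of the $A_j$ are bounded below, so $G(A)\to0$ as $A\to\infty$ in $\cA$. Also $G(A)\to0$ at each finite boundary point of $\cA$, since $\det M\to0$ there. Therefore $G$ attains its maximum $\bC_G$ at some $A\in\cA$, which we now fix.

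The derivative of $\log G$ with respect to $A_j$, in a complex symmetric direction $E$, is
\[
\frac{p_j}2\,\Re\tr\Big(\big(\E\xi_j\xi_j^T-\E\zeta_j\zeta_j^T-A_j^{-1}\big)E\Big).
\]
It vanishes for all $E$, so $A_j^{-1}=C_j$ in the notation of Section~\ref{secflow}. Thus the operators in \eqref{normal} are the $S_j$, and $\psi_A\le0$ says that $\alpha\Gamma_\zeta+c\le\Gamma_\xi$.

Suppose that \eqref{wick} holds for these $\xi$ and $\zeta$. By \eqref{normal}, $\cO(f)\le\bC_G\,\cI(f)$ whenever all $f_j/\varphi_j$ are polynomials. If $f_j$ is bounded with compact support, approximate $f_j/\varphi_j$ by polynomials in $L^r(\gamma_j)$, where $\gamma_j$ is the density of $\xi_j$ and $r$ is large. Then $\cI$ converges, by H\"older's inequality. The transforms converge pointwise, because $\varphi_je^{\langle\theta,\cdot\rangle}/\gamma_j\in L^{r'}(\gamma_j)$ when $r'$ is close to $1$. Fatou's lemma gives the inequality for $f$.

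So it only remains to verify \eqref{wick}. For $\alpha\ge1$ it is Proposition~\ref{flow}(A). This proves Theorem~\ref{th1}.

\medskip\noindent\textbf{Step 4: The Fourier case.}
Let $N_j=-iB_j$. Write $A_j=U_j+iJ_j$ and $V_j=\Re A_j^{-1}$. Then $V_j=A_j^{-1}U_j\bar A_j^{-1}$, and so
\[
V_j^{-1}=U_j+J_jU_j^{-1}J_j,\qquad|\det A_j|^2=\frac{\det U_j}{\det V_j},\qquad M'=R+\sum_jp_jB_j^TV_jB_j .
\]
Every pair with $0<V_j\le U_j^{-1}$ arises in this way: take $U_j^{-1/2}J_jU_j^{-1/2}$ to be the square root of $U_j^{-1/2}V_j^{-1}U_j^{-1/2}-\Id$. Hence $G(A)$ is the expression maximized in \eqref{formula}, including the factor $\kappa$.

Given $w\in\C^K$, write $A_j^{-1}w_j=u_j+iv_j$ with $u_j,v_j$ real. Then $\Re w_j=U_ju_j-J_jv_j$ and $\Re\langle w_j,\zeta_j\rangle=\langle v_j,B_j\eta\rangle$. Expanding both sides, we find
\begin{equation}\label{id}
\Re A_j^{-1}[w_j]=U_j^{-1}[\Re w_j]-V_j^{-1}[v_j].
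\end{equation}
Since $R\ge0$, the Cauchy--Schwarz inequality gives $\alpha\Gamma_\zeta(w)=(M')^{-1}\big[\sum B_j^Tv_j\big]\le\sum V_j^{-1}[v_j]/p_j$. Put $\Lambda_j=(p_jU_j)^{-1}$. Using \eqref{id} and $W\ge0$, we obtain
\begin{equation}\label{sandwich}
\alpha\Gamma_\zeta(w)+\sum_j\frac{\Re A_j^{-1}[w_j]}{p_j}\le\diag(\Lambda_j)[\Re w],\qquad\diag(\Lambda_j)\le\Sigma .
\end{equation}
At the maximizer $C_j=A_j^{-1}$, so this is \eqref{B2} with $\Sigma_0=0$.

Now we use maximality once more. If we slightly decrease $U_j$ or $V_j$ in the matrix order, the constraints in \eqref{formula} remain valid. So the gradients of $\log G$ in $U_j$ and in $V_j$ are positive semidefinite. With $\Xi_j=\mathrm{cov}(B_j\eta)$, they are
\[
\frac{p_j}4\big(2\Sigma_{jj}-U_j^{-1}\big)\ge0\qquad\text{and}\qquad\frac{p_j}4\big(V_j^{-1}-2\Xi_j\big)\ge0 .
\]
Also $U_j^{-1}\le p_j\Sigma_{jj}$ by \eqref{sandwich}. With $m_j=\min(2,p_j)$ we therefore have
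\[
p_j\Lambda_j=U_j^{-1}\le m_j\Sigma_{jj},\qquad m_j\Xi_j\le V_j^{-1}.
\]
The first inequality is condition (i). Since $\Gamma_{\xi_j}(w_j)=\Sigma_{jj}[\Re w_j]$ and $\Gamma_{\zeta_j}(w_j)=\Xi_j[v_j]$, the two together with \eqref{id} give \eqref{B1}. Proposition~\ref{flow}(B) now yields \eqref{wick}, and so $\bC=\bC_G$ for every $\alpha>0$.

Finally we prove \eqref{formula} for the original data. If $W\ge0$ or $R\ge0$ fails, then $\bC=\infty$ by \eqref{nec}. Suppose that both hold. If $R+\sum B_j^TB_j$ is singular, both sides of \eqref{formula} are infinite. Otherwise $M'>0$ on $\cA$. The derivation of \eqref{sandwich} did not use maximality, so $\psi_A\le0$ for all $A\in\cA$. Hence $\bC_G=\sup G$, which is \eqref{formula}. \qed

\section{\textbf{Proof of Theorem \ref{th3}}}\label{sec3}

We first record an expansion. Let $h_j$ be polynomials in a Gaussian vector, with mean zero, and let $\alpha>0$. As $\varepsilon\to0$,
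\begin{equation}\label{taylor}
\log\Big\|\prod_j|1+\varepsilon h_j|^{p_j}\Big\|_\alpha=\frac{\varepsilon^2}2\Big(\alpha\,\E\Big(\sum_jp_j\Re h_j\Big)^2-\sum_jp_j\Re\,\E h_j^2\Big)+o(\varepsilon^2).
\end{equation}
To see this, use Taylor's formula on the event $\max|h_j|\le\varepsilon^{-1/4}$. The complement has probability $O(\varepsilon^N)$ for every $N$ and is handled by Cauchy--Schwarz. The same proof works for $\alpha=0$ and linear $h_j$, since $\|\log|1+\varepsilon h_j|\|_2$ then stays bounded.

Put $e_r(w)=(r-1)(\Re w)^2+(\Im w)^2$ for $w\in\C$, and let $H_k$ be the Hermite polynomial of degree $k$. Testing on $1+\varepsilon wH_k$, we see that if $T_z$ is a contraction from $L^p(\gamma)$ to $L^q(\gamma)$, then
\begin{equation}\label{hermite}
e_q(z^kw)\le e_p(w)\qquad\text{for all }k\ge1,\ w\in\C .
\end{equation}

Now let $1\le p<2$ and $\alpha=q/p\in(0,1)$. Fix $\tau>0$ with $e^{-\pi\tau}>p-1$, and set
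\[
\omega=s(\tau+i),\qquad z=e^{-\omega},\qquad\mu=1-z^2 .
\]
We show that this $z$ works for all small $s>0$. Constants below depend only on $p$, $q$ and $\tau$.

\medskip\noindent\textbf{Step 1: $T_z$ is not a contraction.}
Take $k=\lfloor\pi/(2s)\rfloor$. As $s\to0$ we have $z^k\to-ie^{-\pi\tau/2}$. So $e_q(z^k)\to e^{-\pi\tau}>e_p(1)$, and \eqref{hermite} fails.

\medskip\noindent\textbf{Step 2: $T_z$ is bounded.}
Mehler's formula reads $T_zf(x)=(2\pi\mu)^{-1/2}\int e^{-(y-zx)^2/(2\mu)}f(y)\,dy$. By H\"older's inequality, $T_z$ is bounded if the form
\[
\Re\frac{(y-zx)^2}\mu+\frac{x^2}q-\frac{y^2}p=(x-y)^2\,\Re\frac1{2\omega}+\Big(\frac1q-\frac12\Big)x^2+\Big(\frac12-\frac1p\Big)y^2+O(s)(x^2+y^2)
\]
is positive definite. This is so for small $s$, because $\Re(1/\omega)\to\infty$ and $1/q>1/p$.

\medskip\noindent\textbf{Step 3: $T_z$ contracts Gaussians.}
For fixed $a$, the ratio $\|T_zf\|_q/\|f\|_p$ equals its value at $b=0$ times the exponential of a real quadratic form in $b$. By Step 2 this form is nonpositive. So let $b=0$ and $X=\Re a>-1/p$. Then
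\[
\|f\|_p^{-2q}=(1+pX)^\alpha,\qquad\|T_zf\|_q^{-2q}=|1+\mu a|^q\Big(1+q\,\Re\frac{(1-\mu)a}{1+\mu a}\Big).
\]
Put $t=|1+\mu a|^2-1$, $\theta=1-q/2\in(0,1)$ and $\sigma=|\mu|$. A direct computation gives
\[
(1+t)\,\Re\frac{(1-\mu)a}{1+\mu a}=X-\frac t2+\frac{1-|z|^4}2|a|^2 .
\]
Moreover $\frac q2(1-|z|^4)\ge c\sigma$ for some constant $c>0$. So it suffices to prove, for small $\sigma$,
\begin{equation}\label{goal}
(1+t)^\theta(1+pX)^\alpha\le1+qX+\theta t+c\sigma|a|^2 .
\end{equation}

Suppose that $\sigma|a|\ge1$. Then $1+t\le4\sigma^2|a|^2$ and $1+pX\le3|a|$. Since $\alpha\le q$, the left side of \eqref{goal} is at most $C(\sigma|a|)^{2-q}|a|^\alpha\le C\sigma^{2-\alpha}|a|^2$. The right side is at least $c\sigma|a|^2-1\ge(c\sigma-\sigma^2)|a|^2$. As $\alpha<1$, \eqref{goal} follows.

Suppose that $\sigma|a|\le1$, so that $|t|\le3\sigma|a|$. Put $Y=(1+pX)^\alpha$. Since $(1+t)^\theta\le1+\theta t$, it is enough to show that
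\[
3\sigma|a|\,|Y-1|\le(1+qX-Y)+c\sigma|a|^2 .
\]
The bracket is nonnegative by concavity. Choose $X_0>0$ so that $3|Y-1|\le cX$ for $X\ge X_0$; this settles the range $X\ge X_0$. For $-1/p<X\le X_0$ we have $|Y-1|\le C|X|$ and $1+qX-Y\ge c_0X^2$. Then $3C\sigma|a||X|\le c_0X^2+C'\sigma^2|a|^2$, which finishes the proof of \eqref{goal}.

\medskip\noindent\textbf{Step 4: The range $2<q<p$.}
Take the $z$ found above for $T_z:L^{q'}\to L^{p'}$. The operator is symmetric for the pairing $\int fg\,d\gamma$, so $T_z:L^p\to L^q$ is bounded and is not a contraction. If $f$ is a Gaussian, then so is $g=|T_zf|^{q-2}\overline{T_zf}$, up to a constant factor. Hence
\[
\|T_zf\|_q\|g\|_{q'}=\int f\,T_zg\,d\gamma\le\|f\|_p\|T_zg\|_{p'}\le\|f\|_p\|g\|_{q'}.\qed
\]

\section{\textbf{Proof of Theorem \ref{th4} and Corollary \ref{cor}}}\label{sec4}

Since $e_r(w)=\frac r2|w|^2+\frac{r-2}2\Re(w^2)$, we have $z\in\Omega_r$ if and only if $e_r(zw)\le e_r(w)$ for all $w\in\C$. We apply Proposition~\ref{flow} with $\zeta=Z\xi$. Then \eqref{B1} says exactly that $z_j\in\Omega_{m_j}$.

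\begin{proof}[Proof of the necessity of \eqref{criterion}]
Condition \eqref{local} follows from \eqref{taylor} with $h_j=\langle w_j,\xi_j\rangle/p_j$. Next take all functions but one equal to $1$. This gives $\|T_zf\|_q\le\|f\|_p$ in all dimensions, where $z=z_j$, $p=p_j$ and $q=\alpha p$.

Let $m=2$ or $p<m<2$. We combine the stable variables of Marcinkiewicz and Zygmund \cite{MZ} with a tensor power argument. Let $\theta,\theta_1,\theta_2,\dots$ be independent, identically distributed, rotation invariant $m$-stable variables in $\C$. Then $\sum a_i\theta_i$ has the law of $(\sum|a_i|^m)^{1/m}\theta$, and $0<\|\theta\|_q\le\|\theta\|_p<\infty$. Apply the inequality to a finite sum $\sum\theta_if_i$. Take the $L^q$ norm of the left side in the $\theta_i$, and the larger $L^p$ norm of the right side. We get
\[
\|\theta\|_q\,\Big\|\Big(\sum_i|T_zf_i|^m\Big)^{1/m}\Big\|_q\le\|\theta\|_p\,\Big\|\Big(\sum_i|f_i|^m\Big)^{1/m}\Big\|_p .
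\]
Let the $f_i$ be the $2^d$ products $\prod_{l=1}^d(1\pm\varepsilon wx_l)$. Both mixed norms are then $d$th powers. Taking $d$th roots and letting $d\to\infty$ removes the constants, and leaves
\[
\|u_{zw}\|_q\le\|u_w\|_p,\qquad u_w(x)=\Big(\frac{|1+\varepsilon wx|^m+|1-\varepsilon wx|^m}2\Big)^{1/m}.
\]
The function $u_w$ is bounded below, and $u_w(x)=1+\frac12\varepsilon^2e_m(w)x^2+O(\varepsilon^4x^4)$ uniformly in $x$. So each $L^r$ norm of $u_w$, $r\ge0$, is $1+\frac12\varepsilon^2e_m(w)+O(\varepsilon^4)$. Hence $z\in\Omega_m$.

If $q\le2\le p$, take $m=2$. If $p<2$, let $m$ decrease to $p$. If $q>2$, then by duality $T_z$ is a contraction from $L^{q'}$ to $L^{p'}$ in all dimensions, with $p'<q'<2$. So $z\in\Omega_{q'}=\Omega_q$. In every case $z\in\Omega_{r_j}$.
\end{proof}

\begin{proof}[Proof of sufficiency in cases \textup{(a)--(d)}]
The hypotheses are unchanged when $\Sigma$ is replaced by $\Sigma\otimes\Id_d$, so we may take $d=1$.

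\smallskip
(a) Both sides of \eqref{global} factor. Proposition~\ref{flow}(A) with $n=\alpha=1$ shows that $T_{z_j}$ is a contraction on $L^{r_j}$. Hence
\[
\|T_{z_j}f\|_{\alpha p_j}\le\|T_{z_j}f\|_{r_j}\le\|f\|_{r_j}\le\|f\|_{p_j}.
\]

(b) Let $z_j=is_j$; we use only \eqref{local} and $|s_j|\le1$. Put $m_j=1+s_j^2$, $\Lambda_j=(m_j/p_j)\Id$ and $\Sigma_0=0$. Then $c_j=m_j(|\Re w_j|^2-|\Im w_j|^2)$, and $\Gamma_\zeta$ depends only on $\Im w$. For real $w$, \eqref{local} gives $\Sigma\ge\diag(\Lambda_j)$, and hence $m_j\le p_j$. For imaginary $w$ it gives \eqref{B2}. Condition \eqref{B1} reduces to $s_j^2\le1$, and (i) is an equality. (This case also follows from Beckner's inequality and the two H\"older inequalities of \cite{CDP}.)

For the remark after Corollary~\ref{cor}, choose $|w|=1$ in \eqref{hermite} with $z_j^kw$ imaginary. Letting $k\to\infty$ shows that $|z_j|\le1$ is necessary in any fixed dimension.

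\smallskip
(c) Put $m_j=r_j=\min(2,p_j)$, so that \eqref{B1} holds. Let $d_j$ be the supremum of $\Re((1-z_j^2)w^2)$ over $w\in\C$ with $\Re w=1$. Then $d_j\ge0$ because $|z_j|\le1$, and $d_j\le m_j$ by \eqref{B1}. Put $\Lambda_j=(d_j/p_j)\Id$ and $\Sigma_0=0$. Then (i) and \eqref{B2} hold. Maximizing over $\Im w$ in \eqref{local} gives $\diag(\Lambda_j)\le\Sigma$.

\smallskip
(d) Let $q=\alpha p$, and let $\cK$ be the set of $(a,b)\in\R^2$ such that
\[
\Re\big((1-z^2)w^2\big)\le b(\Re w)^2-a(\Re zw)^2\qquad\text{for all }w\in\C .
\]
This set is convex, and it is stable under decreasing $a$ and under increasing $b$. Also $(m,m)\in\cK$ if and only if $z\in\Omega_m$. Diagonalizing $\Sigma$ in \eqref{local} shows that $(q\lambda_{\min},p\lambda_{\min})\in\cK$.

We use (ii) with $m_j=m$, $\Lambda_j=\lambda\,\Id$ and $\Sigma_0=t(\Sigma-\lambda\,\Id)$, where $0\le t\le1$ and $0<\lambda\le\lambda_{\min}$. The conditions to check are $m\le p$, $z\in\Omega_m$, and
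\begin{equation}\label{check}
p\lambda=m\big(1-t(1-\lambda)\big),\qquad\big(q\nu,\ p\lambda+qt(\nu-\lambda)\big)\in\cK\ \text{ for each eigenvalue }\nu\text{ of }\Sigma .
\end{equation}

If $z$ is real, take $m=p$, $t=1$ and $\lambda=\lambda_{\min}$. By \eqref{criterion}, either $z=\pm1$, or $|z|<1$ and $p\ge1$. In both cases $z\in\Omega_p$. Since $z^2\le1$, the set $\cK$ is stable under adding the same positive number to $a$ and $b$. This gives \eqref{check}.

If $q\lambda_{\max}\le2$, then $q\le2$. Take $m=r_j=\min(2,p)$, and note that $(2,2)\in\cK$. If $p\lambda_{\min}\ge2$, take $\lambda=2/p$ and $t=0$; then \eqref{check} is clear. Otherwise take $\lambda=\lambda_{\min}$, with $t=1$ if $p\le2$ and $t=\frac{2-p\lambda}{2-2\lambda}$ if $p>2$. The identity in \eqref{check} holds. The segment from $(q\lambda,p\lambda)$ to $(2,2)$ lies in $\cK$ and has slope $\frac{2-p\lambda}{2-q\lambda}\le t$. Since $q\lambda\le q\nu\le2$, the point in \eqref{check} lies on or above this segment, and so belongs to $\cK$.
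\end{proof}

\begin{proof}[Proof that \eqref{criterion} is not always sufficient]
Let $0<\alpha<1$, $n=2$, $k_1=k_2=1$, $p_1=p_2=p$, $\Sigma_{12}=\rho$, $z_1=1$ and $z_2\in(0,1)$. Take $h_j$ in \eqref{taylor} to be real multiples of $H_k(\xi_j)$. We find that \eqref{global} implies
\begin{equation}\label{kth}
\begin{pmatrix}1-\alpha&(1-\alpha z_2^k)\rho^k\\(1-\alpha z_2^k)\rho^k&1-\alpha z_2^{2k}\end{pmatrix}\ge\begin{pmatrix}0&0\\0&(1-z_2^{2k})/p\end{pmatrix}.
\end{equation}
For $k=1$ this is equivalent to \eqref{local}. The determinant of the left side has the sign of $1-\delta_k-\rho^{2k}$, where
\[
\delta_k=\frac{\alpha(1-z_2^k)^2}{(1-\alpha z_2^k)^2}.
\]
As $z_2\to1$ we have $\delta_1\to0$ and $\delta_2/\delta_1\to4$. Fix $z_2$ close to $1$ and put $\rho^2=1-\frac32\delta_1$. For $k=1$ the left side of \eqref{kth} is positive definite, so \eqref{criterion} holds when $p$ is large. But $\rho^4\ge1-3\delta_1>1-\delta_2$, so \eqref{kth} fails for $k=2$.
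\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In Gauss space this is the necessity argument together with case (a) for $n=1$; the proof of (a) used only $z\in\Omega_r$. On the cube, $T_z$ multiplies the Walsh functions of degree $k$ by $z^k$. The necessity argument applies without change, with $x_l\in\{-1,1\}$. Sufficiency follows as in (a), because $T_z$ is a contraction on $L^r(\{-1,1\}^d)$ for $r\ge1$ and $z\in\Omega_r$ by \cite{We,IN}, while $z=\pm1$ is trivial.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BW} F. Barthe and P. Wolff, \emph{Positive Gaussian kernels also have Gaussian minimizers}, Mem. Amer. Math. Soc. 276 (2022), no. 1359.
\bibitem{Be} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975), 159--182.
\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008), 1343--1415.
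\bibitem{Bo} C. Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. 180 (1982), 225--234.
\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris, \emph{Improved H\"older and reverse H\"older inequalities for Gaussian random vectors}, Adv. Math. 280 (2015), 643--689.
\bibitem{Ep} J. B. Epperson, \emph{The hypercontractive approach to exactly bounding an operator with complex Gaussian kernel}, J. Funct. Anal. 87 (1989), 1--30.
\bibitem{Gu} F. Guerra, \emph{Broken replica symmetry bounds in the mean field spin glass model}, Comm. Math. Phys. 233 (2003), 1--12.
\bibitem{HI} Y. C. Huang and P. Ivanisvili, \emph{The missing two-point inequality in Weissler's conjecture}, arXiv:2607.19769.
\bibitem{IK0} P. Ivanisvili and P. Kalantzopoulos, \emph{$(P,Q)$ complex hypercontractivity}, arXiv:2407.18053.
\bibitem{IK} P. Ivanisvili and P. Kalantzopoulos, \emph{Multiversion of the Hausdorff--Young inequality}, arXiv:2506.08494.
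\bibitem{IN} P. Ivanisvili and F. Nazarov, \emph{On Weissler's conjecture on the Hamming cube I}, Int. Math. Res. Not. (2022), 6991--7020.
\bibitem{IV} P. Ivanisvili and A. Volberg, \emph{From discrete flow of Beckner to continuous flow of Janson in complex hypercontractivity}, J. Funct. Anal. 276 (2019), 2716--2730.
\bibitem{Ja} S. Janson, \emph{On complex hypercontractivity}, J. Funct. Anal. 151 (1997), 270--280.
\bibitem{Li} E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. 102 (1990), 179--208.
\bibitem{MZ} J. Marcinkiewicz and A. Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. 32 (1939), 115--121.
\bibitem{MNT} E. Milman, S. Nakamura and H. Tsuji, \emph{The Gaussian conjugate Rogers--Shephard inequality}, arXiv:2602.07981.
\bibitem{NT} S. Nakamura and H. Tsuji, \emph{A generalized Legendre duality relation and Gaussian saturation}, arXiv:2409.13611.
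\bibitem{We} F. B. Weissler, \emph{Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup}, J. Funct. Anal. 32 (1979), 102--121.
\end{thebibliography}
\end{document}
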